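\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theointro}{Theorem}
\newtheorem*{defintro}{Definition}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\cat}{\mathrm{CAT}(-1)}
\newcommand{\del}{\mathbb{D}_\Gamma}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Recurrence and measure equivalence among two-dimensional Artin groups of hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez and Huang proved that a measure equivalence coupling between two $2$-dimensional Artin groups of hyperbolic type maps equivariantly to the space of isomorphisms between their fixed set graphs. We give a short proof of this theorem, which uses neither boundaries, nor amenable actions, nor measured groupoids.

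The isomorphism is explicit. Vertices of the fixed set graphs can be viewed as group elements, and a point of the coupling matches $u$ with $w$ exactly when it lies in the conservative part of the action of $\gen{u}\times\gen{w}$. The defining graphs need not be connected.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Horbez and Huang \cite{HH20}, the one from which they derive their measure equivalence classification and rigidity results for Artin groups.

\subsection{Artin groups}

To a finite simple graph $\Gamma$, each of whose edges $st$ carries an integer $m_{st}\ge 2$, one associates the \emph{Artin group} $G_\Gamma$. It is generated by the vertices of $\Gamma$, and each edge gives a relation $sts\cdots=tst\cdots$ with $m_{st}$ letters on both sides. The group is \emph{$2$-dimensional of hyperbolic type} if $\Gamma$ has an edge, the labels of every triangle satisfy $\frac1l+\frac1m+\frac1n<1$, and no square has all its labels equal to $2$; see \cite[Lemma~5]{Cri05}. Such a group acts on Crisp's \emph{fixed set graph} $\Theta_\Gamma$, which plays the role of the curve graph of a surface. As we check in Section~\ref{sec:background}, the vertices of $\Theta_\Gamma$ can be identified with certain elements of $G_\Gamma$ with nonamenable centralizer, adjacency being commutation.

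\subsection{Measure equivalence}

\begin{defintro}[Coupling]
A \emph{measure equivalence coupling} between countable groups $G_1$ and $G_2$ is a nonzero standard $\sigma$-finite measure space $(\Sigma,\mu)$ with commuting, free, measure-preserving actions of $G_1$ and $G_2$, each of which has a Borel fundamental domain of finite measure.
\end{defintro}

\begin{theointro}[Horbez--Huang {\cite[Theorem~5]{HH20}}]\label{theo:main}
Let $G_1=G_{\Gamma_1}$ and $G_2=G_{\Gamma_2}$ be $2$-dimensional Artin groups of hyperbolic type, and let $\Sigma$ be a measure equivalence coupling between them. Then $\Theta_{\Gamma_1}$ is isomorphic to $\Theta_{\Gamma_2}$, and there is a Borel map
\[\Sigma\to\Isom(\Theta_{\Gamma_1}\to\Theta_{\Gamma_2}),\qquad x\mapsto\Phi_x,\]
such that $\Phi_{(g_1,g_2)x}=g_2\circ\Phi_x\circ g_1^{-1}$ for all $(g_1,g_2)\in G_1\times G_2$ and a.e.\ $x\in\Sigma$.
\end{theointro}

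Here the set of graph isomorphisms carries the topology of pointwise convergence. In \cite{HH20} the graphs $\Gamma_i$ are assumed to be connected, which we will not need. Horbez and Huang combine this theorem with work of Crisp \cite{Cri05} and of Bader, Furman and Sauer \cite{BFS13} to obtain Artin groups that are superrigid for measure equivalence; further examples are given in \cite{HOV24}. We do not revisit these deductions.

\paragraph*{Earlier work.} The proof in \cite{HH20} adapts Kida's approach to mapping class groups \cite{Kid10}. It turns the coupling into a measured groupoid with two cocycles, and characterizes vertex stabilizers and adjacency in groupoid terms. This calls for the amenability of the action on the boundary of the Deligne complex, a study of the horofunction compactification, a barycenter map on triples of boundary points, an argument of Adams \cite{Ada94}, an analogue of canonical reduction systems, and a description of the stabilizers of all pairs of vertices of $\Theta_\Gamma$. The later treatment of acylindrical actions on $\cat$ complexes in \cite{HH22} also relies on groupoids and on the amenability of the boundary action. The proof below uses none of these tools.

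\paragraph*{Proof ingredients.} For vertices $u\in G_1$ and $w\in G_2$ of the fixed set graphs, let $\Rec(u,w)\subseteq\Sigma$ be the conservative part of the action of $\gen u\times\gen w\cong\bbZ^2$. We will set
\[\Phi_x(u)=w\iff x\in\Rec(u,w).\]
This rule is equivariant, and symmetric in the two groups. The only substantial point is that for fixed $u$, the sets $\Rec(u,w)$ partition $\Sigma$. Bijectivity then follows by symmetry, and preservation of adjacency follows from a single use of recurrence.

To obtain the partition we prove one fixed point statement, Proposition~\ref{prop:fixed}. Seen through the coupling, an element with nonamenable centralizer preserves a simplex in any $\cat$ complex with amenable edge stabilizers. The reason is that long geodesics would otherwise yield almost invariant $\ell^1$-functions for the centralizer. We apply this twice, first to the Deligne complex, and then to the Bass--Serre tree of a dihedral Artin group.

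Several of these ideas have a history. Playing a nonamenable group against its commutant is the principle behind Ozawa's solidity theorem \cite{Oza04} and Popa's spectral gap rigidity \cite{Pop08}. The closest precedent for Proposition~\ref{prop:fixed} is due to Sako \cite{Sak09}. Using $C^*$-algebras, he locates subgroups with nonamenable centralizer in couplings with relatively bi-exact groups, and our \emph{blocks} are a special case of his partial embeddings. We neither use nor prove bi-exactness. The map $q$ of Section~\ref{sec:geometry} is an $\ell^1$ relative of the arrays of Chifan and Sinclair \cite{CS13}, and it replaces the weights of \cite[Section~4]{HH20}. Exponential convergence of geodesics is exploited similarly in bounded cohomology \cite{MS04,MMS04}. Finally, in their work on von Neumann algebras of mapping class groups, Chifan, Flood and Suzuki \cite{CFS} locate Dehn twists through their centralizers, pass to intersections of stabilizers when translates overlap, and encode Kida's map by a matrix whose rows and columns are partitions. We do not know of an earlier description of such partitions by conservative parts.

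\subsection{Organization of the paper}

Section~\ref{sec:background} lists the facts about Artin groups that we quote, and describes $\Theta_\Gamma$ algebraically. Section~\ref{sec:geometry} contains the geometric estimate, and Section~\ref{sec:fixed} the fixed point statement. Theorem~\ref{theo:main} is proved in Section~\ref{sec:end}. No result of \cite{HH20} is used.

\section{Background on Artin groups}\label{sec:background}

\emph{We recall three known facts about the Deligne complex and its stabilizers, and deduce that the fixed set graph is a commutation graph.}

\subsection{The Deligne complex}

By a \emph{$\cat$ complex} we mean a connected piecewise hyperbolic simplicial complex which is $\cat$ and has countably many simplices, of finitely many isometry types. Such a complex is separable and complete \cite[Theorem~I.7.19]{BH99}. Countable simplicial trees are examples. Actions are always by simplicial isometries.

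Let $G=G_\Gamma$ be a $2$-dimensional Artin group of hyperbolic type. For an edge $st$, the subgroup $G_{st}=\gen{s,t}$ is the Artin group of that edge \cite{vdL83}. The \emph{modified Deligne complex} $\del$ of Charney and Davis \cite{CD95} is the realization of the poset of cosets $\{g\}$, $g\gen s$ and $gG_{st}$, called vertices of \emph{rank} $0$, $1$ and $2$. We write $G_\sigma$ for the stabilizer of a simplex $\sigma$. It fixes $\sigma$ pointwise, and equals the stabilizer of the vertex of $\sigma$ of lowest rank. In particular, the stabilizer of any point other than a rank $2$ vertex is trivial or generated by a conjugate of a generator. We use the following results.

\begin{enumerate}
\item[(A1)] The complex $\del$ has a $G$-invariant metric which makes it a $\cat$ complex \cite[Section~3.1]{MP22}. Hence fixed sets of elements are convex subcomplexes.
\item[(A2)] If $r$ is conjugate to a generator and $k\neq0$, then $\Fix(r^k)=\Fix(r)$ \cite[Lemma~8]{Cri05}. This set is a tree with vertices of ranks $1$ and $2$, called a \emph{standard tree}.
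\item[(A3)] Let $m=m_{st}\ge3$. Let $z_{st}$ be the central element of $G_{st}$ equal to $(st)^m$ for odd $m$, and to $(st)^{m/2}$ for even $m$. The centralizer of $s$ in $G_{st}$ is $\gen{s,z_{st}}\cong\bbZ^2$. Two distinct elements, each conjugate in $G_{st}$ to $s$ or $t$, never commute \cite[Lemma~7(ii),(iii)]{Cri05}.
\end{enumerate}

For $m\ge 3$, let $\beta=st$, and let $\alpha=sts\cdots$ have $m$ letters. Then
\[G_{st}=\gen{\alpha,\beta\mid\alpha^2=\beta^m}\ \ (m\text{ odd}),\qquad G_{st}=\gen{s,\beta\mid s\beta^{m/2}s^{-1}=\beta^{m/2}}\ \ (m\text{ even}).\]
So $G_{st}$ is nonamenable, as it maps onto $\bbZ/2*\bbZ/m$ or $\bbZ*\bbZ/(m/2)$. In the \emph{Bass--Serre tree} of this splitting, every vertex or edge stabilizer is cyclic and contains $\gen{z_{st}}$ with finite index.

\subsection{The fixed set graph}

A vertex $p=gG_{st}$ with $m_{st}\ge3$ is \emph{irreducible}, and we then set $z_p=gz_{st}g^{-1}$. The elements $z_p$ and the conjugates of the generators will be called \emph{standard elements}. They have infinite order and are permuted by conjugation. We write $C(u)$ for the centralizer of $u$.

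\begin{de}[Fixed set graph {\cite{Cri05,HH20}}]
The vertices of $\Theta'_\Gamma$ are the standard trees and the irreducible vertices of $\del$. A standard tree is adjacent to the irreducible vertices it contains, and two distinct standard trees are adjacent if they are the fixed sets of commuting elements. The \emph{fixed set graph} $\Theta_\Gamma$ is the subgraph induced on the vertices of valence at least $2$.
\end{de}

\begin{lemma}\label{lemma:roots}
If $u,v$ are standard and $\gen u\cap\gen v\neq\{1\}$, then $u=v$. In particular $C(u^k)=C(u)$ for all $k\ne0$. The map $u\mapsto\Fix(u)$ is an equivariant bijection from the standard elements to the vertices of $\Theta'_\Gamma$, and two distinct standard elements are adjacent if and only if they commute.
\end{lemma}

\begin{proof}
For $k\neq 0$ we have $\Fix(z_p^k)=\{p\}$. Otherwise $z_p^k$ would fix an edge at $p$, so the central element $z_{st}^k$ would be a power of $s$ or $t$, contrary to (A3). Together with (A2), this gives $\Fix(u^k)=\Fix(u)$ for every standard $u$.

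The set $\Fix(u)$ determines $u$. Indeed, suppose that it contains a rank $1$ vertex $g\gen s$. Then $u$ is conjugate to a generator and is a power of $gsg^{-1}$. The homomorphism $G\to\bbZ$ sending all generators to $1$ shows that $u=gsg^{-1}$. If it contains no rank $1$ vertex, then $\Fix(u)=\{p\}$ and $u=z_p$. This proves the first assertion and the bijection. The second assertion follows by taking $v=gug^{-1}$ with $g\in C(u^k)$.

By equivariance $C(u)$ is the stabilizer of $\Fix(u)$, so an element commutes with $z_p$ exactly when it fixes $p$. An element whose fixed set is a standard tree $\Fix(r)$ is a nontrivial power of $r$, and so has the same centralizer as $r$. The description of adjacency follows.
\end{proof}

From now on we identify vertices of $\Theta'_\Gamma$ with standard elements.

\begin{lemma}\label{lemma:vertices}
A standard element is a vertex of $\Theta_\Gamma$ if and only if its centralizer is nonamenable.
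\end{lemma}

\begin{proof}
The element $z_{st}$ is adjacent to $s$ and $t$, and its centralizer $G_{st}$ is nonamenable. So let $r$ be conjugate to a generator, and let $T=\Fix(r)$.

A standard tree through the vertex $G_{st}$ contains a rank $1$ vertex adjacent to it. Hence the standard elements in $G_{st}$ are the $G_{st}$-conjugates of $s$ and $t$, together with $z_{st}$ if $m_{st}\geq 3$. Now let $p$ be a rank $2$ vertex of $T$. By (A3), or because $G_p\cong\bbZ^2$ when the label is $2$, the group $C(r)\cap G_p$ is abelian and contains exactly one neighbor $u_p$ of $r$.

Conversely, any neighbor $u$ of $r$ preserves $T$ and fixes a point of $\del$, so it fixes the projection of that point to $T$. The connected subcomplex $\Fix(u)\cap T$ has no rank $1$ vertex, because $u\neq r$. It is therefore a single rank $2$ vertex $p$, and $u=u_p$. Thus the valence of $r$ is the number of rank $2$ vertices of $T$, and each nontrivial power of $u_p$ fixes only $p$ in $T$.

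If $T$ has two rank $2$ vertices $p\neq p'$, then ping-pong in $T$ shows that $\gen{u_p,u_{p'}}\subseteq C(r)$ is free of rank $2$. If it has exactly one, then $C(r)$ fixes it, and so is abelian. If it has none, then $T$ is a rank $1$ vertex and $C(r)=\gen r$.
\end{proof}

\section{Geometry of $\cat$ complexes}\label{sec:geometry}

\emph{We spread the length of a geodesic over the edges near which it passes. The resulting function is large for long geodesics, but changes by a bounded amount when the endpoints move a bounded distance.}

\begin{lemma}\label{lemma:q}
Let $X$ be a $\cat$ complex with edge set $E$. There exist a function $\eta:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ and a map $q:X\times X\to\ell^1(E)_{\ge0}$, equivariant under all simplicial isometries, such that
\begin{enumerate}
\item $\|q(y_1,y_2)\|\to\infty$ uniformly as $d(y_1,y_2)\to\infty$;
\item $\|q(y_1,y_2)-q(y'_1,y'_2)\|\le\eta(d(y_1,y'_1))+\eta(d(y_2,y'_2))$.
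\end{enumerate}
\end{lemma}

\begin{proof}
In the hyperboloid model, a point $y$ of a hyperbolic simplex is proportional to a unique convex combination $\sum\lambda_v(y)v$ of the vertices. These barycentric coordinates are smooth, and compatible with faces and isometries. Extending them by zero, we get a function $\lambda_v$ on $X$ for each vertex $v$. Define $f:X\to\ell^1(E)_{\geq 0}$ by
\[f(y)(\{v,v'\})=\lambda_v(y)\lambda_{v'}(y).\]
Then $f$ is equivariant, $\|f\|\le1$, and $f$ vanishes only at vertices. As $X$ carries the length metric and has finitely many isometry types of simplices, $f$ and all the $\lambda_v$ are $\kappa$-Lipschitz for some $\kappa$. If $\gamma:[0,\ell]\to X$ is the unit speed geodesic from $y_1$ to $y_2$, we let
\[q(y_1,y_2)=\int_0^\ell f(\gamma(t))\,dt.\]
This map is equivariant and symmetric.

(1) Distinct vertices are at distance at least $4\rho:=1/\kappa$. By compactness of the finitely many model simplices, there is $\varepsilon>0$ such that $\|f\|\ge\varepsilon$ outside the $\rho$-balls around the vertices. A geodesic meets these balls in intervals of length at most $2\rho$, separated by gaps of length at least $2\rho$. Hence $\|q(y_1,y_2)\|\ge2\rho\varepsilon\lfloor\ell/4\rho\rfloor$.

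(2) By symmetry it is enough to move one endpoint. Let $\gamma,\gamma'$ be the geodesics from $y_1$ to $y_2,y'_2$, say of lengths $\ell\le\ell'$, and let $\delta=d(y_2,y'_2)$. Then $\ell'-\ell\le\delta$ and $d(\gamma(\ell),\gamma'(\ell))\le2\delta$. Comparison with an isosceles hyperbolic triangle gives, for $0<t\le\ell$,
\[\frac{d(\gamma(t),\gamma'(t))}{2}\le\sinh\frac{d(\gamma(t),\gamma'(t))}{2}\le\frac{\sinh t}{\sinh\ell}\,\sinh\delta\le e^{t-\ell}\sinh\delta.\]
Integrating, we get $\|q(y_1,y_2)-q(y_1,y'_2)\|\le2\kappa\sinh\delta+\delta=:\eta(\delta)$.
\end{proof}

\section{Fixed points in measure equivalence couplings}\label{sec:fixed}

\emph{In this section $H$ and $G$ are arbitrary countable groups, and $(\Sigma,\mu)$ is a measure equivalence coupling between them. We prove the fixed point statement announced in the introduction.}

\subsection{Blocks}

All subsets of $\Sigma$ and all maps on $\Sigma$ are Borel, and are considered up to null sets. We view $H$ and $G$ as commuting subgroups of $H\times G$, acting on functions by $(g\cdot\varphi)(x)=\varphi(g^{-1}x)$. Every subgroup of $H$ or of $G$ has a fundamental domain in $\Sigma$. Recall that any family of subsets of $\Sigma$ has an \emph{essential union}: a union of countably many members that contains every member up to a null set.

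\begin{de}[Block]
Let $A\subseteq H$ and $K\subseteq G$ be subgroups. An \emph{$(A,K)$-block} is an $(A\times K)$-invariant set $Y\subseteq\Sigma$ of positive measure such that $gY\cap Y=\emptyset$ for all $g\in G\setminus K$.
\end{de}

If $Y$ is an $(A,K)$-block, then $hgY$ is an $(hAh^{-1},gKg^{-1})$-block. The intersection of $Y$ with an $(A,K')$-block is either null or an $(A,K\cap K')$-block.

A fundamental domain $\Omega$ for $K$ in $Y$ has pairwise disjoint $G$-translates, so $\mu(\Omega)<\infty$. Thus $Y/K\cong\Omega$ is a finite measure space, on which $A$ acts preserving the measure. We write $\int_{Y/K}$ for the integral of a $K$-invariant function over $\Omega$. Note that there is no $(A,\{1\})$-block when $A$ is infinite: it would have finite positive measure, and be tiled by infinitely many translates of a fundamental domain for $A$.

Let $L$ be an amenable subgroup of $H$ or $G$ which preserves $Y$. Averaging over a F{\o}lner sequence of $L$ and taking the weak-$*$ limit along a free ultrafilter gives a positive unital linear map
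\[P_L:L^\infty(Y)\to L^\infty(Y)^L.\]
It commutes with every element of $H\times G$ that centralizes $L$ and preserves $Y$.

The next lemma is a version of Reiter's criterion.

\begin{lemma}\label{lemma:reiter}
Let $Y$ be a $(C,K)$-block, and let $S$ be a countable $K$-set with amenable stabilizers. Assume that there are $K$-equivariant maps $\xi_n:Y\to\ell^1(S)_{\ge0}$ with $\|\xi_n\|\le1$, such that
\[\inf_n\int_{Y/K}\|\xi_n(x)\|\,d\mu>0\quad\text{and}\quad\int_{Y/K}\|\xi_n(cx)-\xi_n(x)\|\,d\mu\to0\ \text{ for all }c\in C.\]
Then $C$ is amenable. In particular, taking $S$ to be a point, if $K$ is amenable then so is $C$.
\end{lemma}

\begin{proof}
A fundamental domain for $C$ gives a $C$-equivariant map $\pi:Y\to C$. Let $\varphi\in\ell^\infty(C)$. For $s$ in a fixed set of representatives of the $K$-orbits in $S$, and $k\in K$, let
\[\varphi_{ks}=k\cdot P_{K_s}(\varphi\circ\pi)\in L^\infty(Y).\]
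This depends only on $ks$. For every $s\in S$, the map $\varphi\mapsto\varphi_s$ is linear, positive, unital and $C$-equivariant, and $\varphi_{ks}(kx)=\varphi_s(x)$. So the integrand in
\[M_n(\varphi)=\int_{Y/K}\sum_{s\in S}\xi_n(x)(s)\,\varphi_s(x)\,d\mu\]
is $K$-invariant, and $M_n$ is a positive functional with $M_n(1)=\int_{Y/K}\|\xi_n\|$. The change of variables $x\mapsto cx$ gives
\[|M_n(c\cdot\varphi)-M_n(\varphi)|\le\|\varphi\|_\infty\int_{Y/K}\|\xi_n(cx)-\xi_n(x)\|\,d\mu.\]
Hence any weak-$*$ cluster point of $M_n/M_n(1)$ is an invariant mean on $C$.
\end{proof}

\subsection{The fixed point statement}

\begin{prop}\label{prop:fixed}
Let $Y$ be a $(C,K)$-block with $C$ nonamenable, and let $A$ be a central subgroup of $C$. Assume that $K$ acts on a $\cat$ complex $X$ with amenable edge stabilizers.

Then $Y$ contains an $(A,K_\sigma)$-block, where $K_\sigma$ is the stabilizer of a simplex $\sigma$ of $X$.
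\end{prop}

\begin{proof}
Fix a vertex $o\in X$ and a fundamental domain $\Omega$ for $K$ in $Y$, and rescale so that $\mu(\Omega)=1$. Let $\tau:Y\to Ko$ be the $K$-equivariant map equal to $o$ on $\Omega$. For $c\in C$, the function $D_c(x)=d(\tau(x),\tau(cx))$ is finite and $K$-invariant.

\medskip\noindent
\emph{Step 1: there is $R>0$ such that $\mu(\{x\in\Omega\mid D_a(x)\le R\})\ge\frac23$ for all $a\in A$.}

Suppose not. By Lemma~\ref{lemma:q}(1), for each $n\geq 1$ there is $a_n\in A$ such that
\[Q_n(x)=q(\tau(x),\tau(a_nx))\]
has norm at least $n$ on a subset of $\Omega$ of measure at least $\frac13$. The maps $\xi_n=Q_n/\max(n,\|Q_n\|)$ are $K$-equivariant, with $\|\xi_n\|\le 1$ and $\int_{Y/K}\|\xi_n\|\ge\frac13$. Let $c\in C$. Since $a_nc=ca_n$, Lemma~\ref{lemma:q}(2) gives
\[\|Q_n(cx)-Q_n(x)\|\le\eta(D_c(x))+\eta(D_c(a_nx)).\]
The radial retraction of a normed space onto its unit ball is $2$-Lipschitz. Therefore
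\[\|\xi_n(cx)-\xi_n(x)\|\le\varepsilon_n(x)+\varepsilon_n(a_nx),\qquad\text{where }\varepsilon_n=\min\Big(2,\frac{2}{n}\,\eta\circ D_c\Big).\]
As $a_n$ preserves the measure on $Y/K$, the right side has integral $2\int_{Y/K}\varepsilon_n$, which tends to $0$ by dominated convergence. By Lemma~\ref{lemma:reiter}, applied to the set of edges of $X$, the group $C$ is amenable. This is a contradiction.

\medskip\noindent
\emph{Step 2: construction of the block.}

For each vertex $v\in X$, let $\chi_v$ be the indicator function of $\{x\in Y\mid d(\tau(x),v)\le R\}$, and let $\theta_v=P_A(\chi_v)$. Then:
\begin{itemize}
\item $\theta_{kv}(akx)=\theta_v(x)$ for all $a\in A$ and $k\in K$;
\item $\theta_v+\theta_{v'}\le1$ whenever $d(v,v')>2R$, since then $\chi_v+\chi_{v'}\le1$;
\item $\int_\Omega\theta_o\ge\frac23$, since $\int_\Omega a\cdot\chi_o\ge\frac23$ for all $a\in A$ by Step~1.
\end{itemize}
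So the set $B(x)=\{v\mid\theta_v(x)>\frac12\}$ satisfies $B(akx)=kB(x)$, has diameter at most $2R$, and is nonempty for $x$ in an $(A\times K)$-invariant set $Y'\subseteq Y$ of positive measure.

For $x\in Y'$, let $b(x)$ be the circumcenter of $B(x)$, that is, the unique minimizer of $y\mapsto\sup_{v\in B(x)}d(y,v)$. Every minimizing sequence converges to $b(x)$ \cite[Proposition~II.2.7 and its proof]{BH99}. The map $b$ is Borel: in a fixed dense sequence of $X$, take the first point which achieves the infimum up to $1/n$, and let $n\to\infty$. Also $b(akx)=kb(x)$.

As $X$ has countably many simplices, the preimage under $b$ of some open simplex $\sigma$ has positive measure. This preimage is invariant under $A\times K_\sigma$. Elements of $K\setminus K_\sigma$ send it to preimages of other open simplices, and elements of $G\setminus K$ send it outside $Y$. It is therefore an $(A,K_\sigma)$-block.
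\end{proof}

\section{From couplings to fixed set graphs}\label{sec:end}

\emph{We now let $H=G_{\Gamma_1}$ and $G=G_{\Gamma_2}$ be as in Theorem~\ref{theo:main}, and write $V_i$ for the vertex set of $\Theta_{\Gamma_i}$. We apply Proposition~\ref{prop:fixed} twice, and then read off the isomorphism from recurrence.}

\subsection{Specification to Artin groups}

Fix $u\in V_1$, and let $A=\gen u$. An $(A,L)$-block is \emph{good} if there is a standard element $w\in G$ such that $L\cap\gen w$ has finite index in both $L$ and $\gen w$.

\begin{prop}\label{prop:cover}
The space $\Sigma$ is a countable union of good blocks.
\end{prop}

\begin{proof}
The group $C=C(u)$ is nonamenable by Lemma~\ref{lemma:vertices}, and $C\times G$ permutes the good blocks. So the complement $Y$ of their essential union is $(C\times G)$-invariant. Assume that it is not null. It is then a $(C,G)$-block which contains no good block.

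We first observe that $Y$ contains no $(A,L)$-block such that $L$ fixes two points of $\mathbb D_{\Gamma_2}$. Indeed, such an $L$ fixes a nondegenerate segment, so $L\subseteq\gen r$ for some conjugate $r$ of a generator. As $A$ is infinite, $L$ is nontrivial, so the block would be good.

By (A1) and Proposition~\ref{prop:fixed}, the set $Y$ contains an $(A,G_\sigma)$-block $Y_1$ for some simplex $\sigma$ of $\mathbb D_{\Gamma_2}$. By the observation, $\sigma$ is a vertex $p$. For $c\in C$ and $g\in G\setminus G_p$, the set $Y_1\cap cgY_1$ is null, as otherwise it would be an $(A,G_p\cap G_{gp})$-block in $Y$. Hence $Y_2=CY_1\subseteq Y$ is a $(C,G_p)$-block.

By Lemma~\ref{lemma:reiter} the group $G_p$ is nonamenable, so $p$ is an irreducible vertex. We apply Proposition~\ref{prop:fixed} to $Y_2$ and to the Bass--Serre tree of $G_p$. This gives an $(A,L)$-block in $Y_2$, where $L$ contains $\gen{z_p}$ with finite index. This block is good, a contradiction.
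\end{proof}

\subsection{Recurrence}

Let $u\in H$ and $w\in G$ be standard. A subset of $\Sigma$ is \emph{wandering} for $\gen u\times\gen w$ if its translates under this group are pairwise disjoint. The \emph{conservative part} $\Rec(u,w)$ is the complement of the essential union of the wandering sets. Clearly
\begin{equation}\label{eq:equivariance}
hg\,\Rec(u,w)=\Rec(huh^{-1},gwg^{-1})\qquad\text{for all }h\in H,\ g\in G.
\end{equation}
Moreover, if $U\subseteq\Rec(u,w)$ has positive measure, then
\begin{equation}\label{eq:return}
\mu(u^kw^lU\cap U)>0\qquad\text{for some }k,l\in\bbZ\text{ with }l\ne0.
\end{equation}
To see this, shrink $U$ so that it lies in a fundamental domain for $H$. It is not wandering, so $\mu(u^kw^lU\cap U)>0$ for some $(k,l)\neq(0,0)$, and the choice of $U$ excludes $l=0$.

\begin{prop}\label{prop:partition}
For every $u\in V_1$, the sets $\Rec(u,w)$ with $w\in V_2$ partition $\Sigma$.
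\end{prop}

\begin{proof}
Let $Y$ be a good $(\gen u,L)$-block, with associated standard element $w$, and let $L_0=L\cap\gen w$. Then $Y/L_0$ has finite measure. If $U\subseteq Y$ is wandering for $\gen u\times\gen w$, then the sets $u^kU$ have pairwise disjoint images in $Y/L_0$, each of measure $\mu(U)$. So $U$ is null, which shows that $Y\subseteq\Rec(u,w)$.

If $w'\neq w$ is standard, then $L\cap\gen{w'}=\{1\}$ by Lemma~\ref{lemma:roots}. Thus $u^k(w')^lY\cap Y=\emptyset$ whenever $l\neq0$, and $Y\cap\Rec(u,w')$ is null by \eqref{eq:return}.

It now follows from Proposition~\ref{prop:cover} that the sets $\Rec(u,w)$, with $w$ ranging over all standard elements, partition $\Sigma$. By \eqref{eq:equivariance}, each of them is then either null or a $(C(u),C(w))$-block. In the latter case $C(w)$ is nonamenable by Lemma~\ref{lemma:reiter}, so $w\in V_2$ by Lemma~\ref{lemma:vertices}.
\end{proof}

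\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The definition of $\Rec(u,w)$ does not change when $H$ and $G$ are exchanged. So Proposition~\ref{prop:partition} also shows that for every $w\in V_2$, the sets $\Rec(u,w)$ with $u\in V_1$ partition $\Sigma$. As $V_1$ and $V_2$ are countable, for a.e.\ $x\in\Sigma$ the rule
\[\Phi_x(u)=w\iff x\in\Rec(u,w)\]
defines a bijection $\Phi_x:V_1\to V_2$. The map $x\mapsto\Phi_x$ is Borel because the sets $\Rec(u,w)$ are, and the required equivariance is \eqref{eq:equivariance}.

Let $u,u'\in V_1$ commute, and let $w,w'\in V_2$ be such that $U=\Rec(u,w)\cap\Rec(u',w')$ has positive measure. Choose $k$ and $l\ne0$ as in \eqref{eq:return}. Since $u^k$ commutes with $u'$, equation \eqref{eq:equivariance} gives
\[u^kw^lU\cap U\subseteq\Rec(u',w^lw'w^{-l})\cap\Rec(u',w').\]
The left side is not null, so $w^lw'w^{-l}=w'$ by Proposition~\ref{prop:partition}. By Lemma~\ref{lemma:roots}, the elements $w$ and $w'$ commute.

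Thus $\Phi_x$ preserves adjacency for a.e.\ $x$, and by symmetry so does $\Phi_x^{-1}$. Since $\mu\neq0$, the graphs $\Theta_{\Gamma_1}$ and $\Theta_{\Gamma_2}$ are isomorphic. On the remaining null set we let $\Phi_x$ be any fixed isomorphism.
\end{proof}

\end{document}
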